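\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{An open image theorem for $x^2+a$ on an interval of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\approx-1.5437$ be the real root of $x^3+2x^2+2x+2$. We show that the arboreal Galois representation of $x^2+a$ has open image for every rational $a\in(-2,\alpha)$ for which all iterates are irreducible, and that it is surjective for a set of rational $a$ of relative density~$1$ in this interval. For every rational $a$ in $[-1.95,-1.93]\cup[-1.80,-1.72]$, we show that the representation is surjective if and only if the fourth iterate has maximal Galois group, as suggested in general by Hindes and Stoll. No congruence condition is imposed and no conjecture is assumed. The proofs combine quadratic reciprocity with the real dynamics of $x^2+a$.
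\end{abstract}

\maketitle

\section{Introduction}

Let $a=r/s\in\Q\setminus\{-1,0\}$ be written in lowest terms with $s>0$, and let $f=x^2+a$. The roots of the iterates $f^{\circ n}$ form a binary rooted tree~$T$. The Galois action on $T$ and on its truncation $T_n$ at level~$n$ gives the \emph{arboreal Galois representations}
\[ \rho_a\colon\Gal_\Q\to\Aut(T)\qquad\text{and}\qquad\rho_a^n\colon\Gal_\Q\to\Aut(T_n)\,. \]

\begin{Question}\label{Q}
When does the image of $\rho_a$ have finite index? How often is $\rho_a$ surjective? Does surjectivity of $\rho_a^N$, for some $N$ independent of~$a$, imply that of~$\rho_a$?
\end{Question}

The first part asks for an analogue of Serre's open image theorem; see the survey~\cite{Jon13}. The last part was asked by Hindes~\cite{Hin15}. Stoll \cite[Conjecture~8.1]{Sto26} conjectures a positive answer and gives numerical evidence for $N=4$, which is the smallest value that can work for all~$a$.

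These questions are governed by the critical orbit
\[ z_0=0\,,\qquad z_{n+1}=z_n^2+a\,. \]
We recall two known facts; see \cite{Sto92} and \cite[Section~1]{Sto26}, where the notation is $c_1=-z_1$ and $c_n=z_n$ for $n\ge2$.

\begin{Lemma}\label{L:rigid}
Let $p\nmid s$ be a prime dividing some $z_m$ with $m\ge1$, and let $m_p$ be the least such~$m$. Then $p\mid z_n$ if and only if $m_p\mid n$, and $z_n\equiv z_{m_p}\bmod z_{m_p}^2$ in~$\Z_p$ for all such $n\ge1$.
\end{Lemma}

\begin{Proposition}\label{P:stoll}
$\rho_a^n$ is surjective if and only if no nonempty subfamily of $(-z_1,z_2,\dots,z_n)$ has a square as its product.
\end{Proposition}

\begin{Definition}
An integer $n\ge2$ is \emph{deficient} if $v_p(z_n)$ is even for every prime $p\nmid2rs$ with $m_p=n$.
\end{Definition}

The following criterion is also standard; compare \cite[Section~2.2]{Jon13}.

\begin{Lemma}\label{L:galois}
Let $N\ge1$. If $f^{\circ N}$ is irreducible and no $n>N$ is deficient, then the image of $\rho_a$ is the full preimage in $\Aut(T)$ of the image of~$\rho_a^N$.
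\end{Lemma}

\begin{proof}
Write $K_n$ for the splitting field of~$f^{\circ n}$. Let $n>N$ be such that $f^{\circ(n-1)}$ is irreducible. We obtain $K_n$ from $K_{n-1}$ by adjoining $\sqrt{\beta-a}$ for the roots $\beta$ of~$f^{\circ(n-1)}$. The relations among the $\beta-a$ modulo squares form an $\F_2$-representation of the $2$-group $\Gal(K_{n-1}/\Q)$. If it is nonzero, it has a nonzero fixed vector, and by transitivity $\prod_\beta(\beta-a)=z_n$ is a square in~$K_{n-1}$. But there is a prime $p\nmid2rs$ with $m_p=n$ and $v_p(z_n)$ odd. It is unramified in~$K_{n-1}$, because the discriminant of $f^{\circ(n-1)}$ is, up to sign, a product of powers of $2,z_1,\dots,z_{n-1}$. So there are no relations, and $\Gal(K_n/K_{n-1})$ is the whole kernel of $\Aut(T_n)\to\Aut(T_{n-1})$. In particular, $f^{\circ n}$ is irreducible, and we conclude by induction.
\end{proof}

Building on work of Odoni~\cite{Odo88}, Stoll~\cite{Sto92} and Li~\cite{Li20,Li21} proved surjectivity for integers $a$ satisfying certain conditions on their sign and their class modulo~$4$, and for two quadratic families. Stoll~\cite{Sto26} has recently extended this to rational parameters. Let $\alpha\approx-1.5437$ be the real root of $x^3+2x^2+2x+2$. His main theorem covers, up to a set of density zero, six of the twelve classes of $(r,s)$ modulo~$4$, provided that $a$ lies outside $(-2,\alpha)$. Inside this interval the signs of $z_n+z_{n+1}$ are not under control, and the method does not apply. Finite index is also known in some other families of quadratic polynomials, in which the root of the tree is strictly preperiodic~\cite{Jon08}.

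Beyond such cases, the known results are conditional. Gratton, Nguyen and Tucker~\cite{GNT13} deduce finite index from the $abc$ conjecture when the iterates are irreducible and the critical orbit is infinite. Hindes~\cite{Hin16} deduces the existence of a uniform $N$ for integral $a$ from Vojta's conjecture. The preprint~\cite{Pre26} reports that a proof of Vojta's conjecture was announced by Alp\"oge on 7~December 2026. We have not seen that proof and do not use it. If confirmed, it can be expected to give the qualitative results below in greater generality. Vojta's conjecture involves unspecified constants, however, and does not by itself give a value such as $N=4$.

The purpose of this paper is to show that inside $(-2,\alpha)$, the real dynamics of~$f$ makes congruence conditions unnecessary. We prove the following.
\begin{enumerate}[(1)]
\item For \emph{every} rational $a\in(-2,\alpha)$, only finitely many $n$ are deficient. So the image of $\rho_a$ has finite index whenever all iterates are irreducible, for example when $|r|$ is not a square.
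\item A uniform $N$ exists on each compact subset of an open set of full measure in $(-2,\alpha)$. It follows that $\rho_a$ is surjective for a set of rational $a$ of relative density~$1$ in this interval.
\item $N=4$ works for all rational $a$ in $[-1.95,-1.93]\cup[-1.80,-1.72]$.
\end{enumerate}
The precise statements are in Sections \ref{S:main} and~\ref{S:explicit}. To our knowledge, no interval was previously known on which any part of Question~\ref{Q} could be answered in this way. We do not obtain a single $N$ for all of $(-2,\alpha)$, and we prove nothing new for integers such as $a=3$.

The idea is to test whether $n$ is deficient by means of the quadratic character of $-(z_j+z_{j+L})$ modulo~$z_d$, for $d\mid n$. Reciprocity computes this symbol along the Euclidean algorithm for $(d,L)$. Each step contributes a sign that depends on the real critical orbit, which may be chaotic. But if $z_j$ is so negative that $z_j+z_t<0$ for all $t\ge j$, only the last few steps contribute, and the symbol becomes a step function of $(L^{-1}\bmod d)/d$. In Section~\ref{S:step} we show that one nonconstant step function of this kind rules out all large deficient~$n$. In Section~\ref{S:nonflat} we show that such a function exists.

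The use of sums $z_t+z_{t'}$ as moduli comes from~\cite{Sto92}. Evaluating Jacobi symbols in a divisibility sequence by the Euclidean algorithm is a known technique for Lucas and Lehmer sequences; see Rotkiewicz~\cite{Rot83} and Granville~\cite{Gra12}, who uses it to find primitive prime divisors of odd multiplicity.

\subsection*{AI declaration}
This paper was written by Claude, an AI model. Its proofs have not been formalized or checked by computer.

\section{Quadratic symbols}

Unless stated otherwise, $a=r/s$ is from now on a rational number in $(-2,\alpha)$. Then $s>1$, and $v_p(z_t)=-2^{t-1}v_p(s)$ for $p\mid s$ and $t\ge1$. Hence
\[ u(t,t')=-(z_t+z_{t'}) \]
is nonzero unless $t=t'=0$. All symbols, including the Hilbert symbols $(x,y)_p$, are written additively, with values in~$\F_2$. We write $[A]$ for $1$ if the statement $A$ holds and for $0$ otherwise, and set
\[ \sigma_t=[z_t>0]\,,\qquad\tau(t,t')=[z_t+z_{t'}>0]\,,\qquad\langle x,y\rangle=\sum_{p\mid2rs}(x,y)_p\,. \]

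\begin{Definition}
For $d\ge1$ and $t,t'\ge0$, let
\[ P_d(t,t')=\sum_{p\nmid2rs}v_p(z_d)\,\bigl[\text{$u(t,t')$ is a quadratic nonresidue mod $p$}\bigr]\in\F_2\,. \]
Primes dividing $u(t,t')$ contribute zero. For $n\ge1$, let $S(n)$ be the set of divisors $d$ of $n$ such that $n/d$ is squarefree.
\end{Definition}

The symbol $P_d(t,t')$ is symmetric in $t$ and~$t'$. Since $z_{t+d}\equiv z_t\bmod z_d$, it depends only on $t$ and $t'$ modulo~$d$; we use this without further comment. We also have
\begin{equation}\label{E:01}
P_1(t,t')=0\qquad\text{and}\qquad P_d(0,1)=0\,,
\end{equation}
the latter because $-a\equiv z_{d-1}^2\bmod z_d$.

\begin{Lemma}\label{L:moebius}
If $n$ is deficient, then $\sum_{d\in S(n)}P_d(t,t')=0$ for all $t$ and~$t'$.
\end{Lemma}

\begin{proof}
Let $p\nmid2rs$ divide~$z_n$. By Lemma~\ref{L:rigid}, $\sum_{d\in S(n)}v_p(z_d)$ is $v_p(z_n)$ times the number of squarefree divisors of $n/m_p$. The second factor is even if $m_p<n$, and the first is even if $m_p=n$.
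\end{proof}

Our main tool is the following reciprocity law.

\begin{Lemma}\label{L:rec}
Let $0\le t<t'$, and let $d,d'>t$ with $d\equiv d'\bmod(t'-t)$. Then
\[ P_d(t,t')+P_{d'}(t,t')=(\sigma_d+\sigma_{d'})\,\tau(t,t')+\langle z_dz_{d'},u(t,t')\rangle\,. \]
\end{Lemma}

\begin{proof}
Write $u=u(t,t')$ and let $p\nmid2rs$. If $p\nmid u$, the contribution of $p$ to the left-hand side is $(z_dz_{d'},u)_p$. If $p\mid u$, then $z_{t+1}\equiv z_{t'+1}\bmod p$, so $z_d\equiv z_{d'}\bmod p$. It follows that $z_dz_{d'}$ is a square in~$\Q_p$ (use Lemma~\ref{L:rigid} if $p\mid z_d$), so both the contribution and the Hilbert symbol vanish. The first term on the right is $(z_dz_{d'},u)_\infty$. The claim is therefore the product formula.
\end{proof}

The last term in Lemma~\ref{L:rec} is usually zero. To describe it, we set $\eta=1$ if $v_2(a)=-1$ or $a\in1+4\Z_2$, and $\eta=0$ otherwise. For $g\ge1$, we set $\delta_g(d)=d\bmod2$ if $a\in1+4\Z_2$ and $g$ is odd, and $\delta_g(d)=[d=2]$ otherwise.

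\begin{Lemma}\label{L:local}
In the situation of Lemma~\ref{L:rec}, let $h=\langle z_dz_{d'},u(t,t')\rangle$.
\begin{enumerate}[\upshape(1)]
\item We have $h=0$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $t\ge2$.
\item $d,d'\ge3$ and $d\equiv d'\bmod2$.
\item $\eta=0$ and $d,d'\ge2$.
\end{enumerate}
\item If $\eta=0$, then $\kappa=\langle z_1z_{m+1},-z_m\rangle$ is independent of $m\ge2$.
\item Let $\eta=1$. If $t=1$, then $h=\delta_g(d)+\delta_g(d')$, where $g=\gcd(d,t'-1)$. If $t=0$, $t'\ge3$ is odd and $(d,d')=(t'+2,2)$, then $h=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We write $\sim$ for equality modulo squares in~$\Q_p$. If $p\mid r$, then $w_m=z_m/a$ satisfies $w_1=1$ and $w_{m+1}=1+aw_m^2$, which gives $w_m\sim1+a$ for $m\ge2$. If $p\mid s$, then $z_{m+1}=z_m^2(1+a/z_m^2)$ with $v_p(a/z_m^2)=(2^m-1)v_p(s)$. So $z_m\sim1$ for $m\ge3$, and also for $m=2$ if $p$ is odd. Since $d,d'\ge2$ in (1) and~(3), the primes dividing $r$ and the odd primes dividing $s$ contribute zero to $h$ and a constant to~$\kappa$. It remains to consider $p=2$ when $r$ is odd.

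\emph{Assume that $s$ is even.} We have $z_2\sim b=1+1/a$, so $h=([d=2]+[d'=2])\,(b,u(t,t'))_2$. This gives (a) and~(b). Note that $(b,-a)_2=0$. If $4\mid s$, then $\eta=0$ and $b\equiv1\bmod4$, so $(b,x)_2=0$ whenever $v_2(x)$ is even. This applies to $u(t,t')$ for $t'\ge2$, while $u(0,1)=-a$; so (c) holds. Also $(b,a)_2=(b,-1)_2=0$, which gives~(2). If $v_2(s)=1$, then $\eta=1$ and $b\equiv3\bmod4$. Here $u(1,2)\sim-5$ and $u(0,t')\sim u(1,t')\sim-1$ for $t'\ge3$, which gives~(3).

\emph{Assume that $rs$ is odd.} Then $z_m\equiv m\bmod2$. We have $v_2(z_2)=1$ if $\eta=1$ and $v_2(z_2)\ge2$ if $\eta=0$. In the identity
\[ z_{m+2}-z_m=z_2^2\prod_{i=1}^{m-1}(z_{i+2}+z_i)\qquad(m\ge1)\,, \]
all factors are even. Hence $z_{m+2}\equiv z_m\bmod8$ for $m\ge2$ and $z_{m+2}\sim z_m$ for $m\ge3$. If $\eta=0$, both statements hold for all $m\ge1$; if $\eta=1$, then $z_4\sim5z_2$. This gives~(b). Next,
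\[ u(2,3)=1-(a+1)^2(a^2+1)\equiv1\quad\text{and}\quad u(1,2)=1-(a+1)^2\equiv1+4\eta\pmod 8\,. \]
So when $t'-t$ is odd, $u(t,t')\sim1$ for $t\ge2$ and $u(1,t')\sim1+4\eta$. This gives (a), and (c) for $t\ge1$.

Let $m\ge2$ be even and $m'$ odd, with $m'\ge3$ if $\eta=1$. Since $-z_m-z_{m'}$ is a square, $(-z_m,-z_{m'})_2=0$. Therefore
\[ (z_m,-z_{m'})_2=(-1,-z_{m'})_2=\eta\,,\qquad\text{while}\qquad(z_{m'},-z_{m'})_2=0\,. \]
This gives (c) and (3) for $t=0$, and shows that $2$ contributes zero to~$\kappa$.

Finally, let $\eta=1$ and $t=1$. If $t'$ is even, then $u(1,t')\sim5$, so $h=v_2(z_dz_{d'})=d+d'$. If $t'$ is odd, then $d\equiv d'\bmod2$ and $v_2(u(1,t'))=1$. So $h=0$ for odd~$d$, and $h=[d=2]+[d'=2]$ for even~$d$.
\end{proof}

In what follows, ``by reciprocity'' refers to Lemma~\ref{L:rec} together with Lemma~\ref{L:local}.

\section{Sign information}

In this section, $a$ may be any real number in $(-2,\alpha)$.

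\begin{Lemma}\label{L:signs}
\begin{enumerate}[\upshape(1)]
\item We have $0<z_2<-z_1$, and $z_1\le z_t\le z_2$ for all~$t$. If $|x|\le|a|$, then $f(x)<|x|$.
\item We have $z_2+z_3>0$.
\item There is an odd $\ell\ge3$ with $z_\ell>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $z_2=a(a+1)>0$ and $z_1+z_2=a(a+2)<0$, so $f$ maps $[z_1,z_2]$ into itself. The convex function $f(x)-x$ is negative at $0$ and at~$|a|$, hence in between.

(2) This follows from $z_2+z_3=a(a^3+2a^2+2a+2)$.

(3) Let $\varphi\in(-1,0)$ and $\varphi'>0$ be the fixed points of~$f$. Since $x+f(x)=(x+\varphi)(x+\varphi')$, part~(2) gives $z_2>-\varphi$, and so $z_3>\varphi$. On $(\varphi,0]$ we have
\[ f^{\circ2}(x)-x=(f(x)-x)(x^2+x+a+1)>0\,. \]
If the claim were false, then $z_3,z_5,z_7,\dots$ would increase to a fixed point of $f^{\circ2}$ in $(\varphi,0]$, which is impossible.
\end{proof}

\begin{Definition}
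An index $j\ge2$ is \emph{low} if $z_j+z_t<0$ for all $t\ge j$. It is \emph{deep} if $z_j+z_2<0$.
\end{Definition}

If $j$ is low, then $\sigma_j=0$. If $j$ is deep, then $\tau(t,j)=0$ for all $t\ge0$; in particular, $j$ is low. Note that also $\tau(1,t)=0$ for all~$t$.

\begin{Lemma}\label{L:low}
There is $t_0$ such that infinitely many $j$ satisfy $z_j+z_t<0$ for all $t\ge t_0$. In particular, there are infinitely many low indices.
\end{Lemma}

\begin{proof}
Let $\mu=\limsup|z_t|$. Then $\limsup z_t=f(\mu)<\mu$, and therefore $\liminf z_t=-\mu$. Fix $\mu'$ with $f(\mu)<\mu'<\mu$. We have $z_t<\mu'$ for all large~$t$, and $z_j<-\mu'$ for infinitely many~$j$.
\end{proof}

\section{Step functions}\label{S:step}

We recall some facts on Farey fractions, writing $\den x$ for the denominator of~$x$. Two reduced fractions $w/L<v/d$ are \emph{neighbors} if $vL-wd=1$. Every reduced fraction $x=v/d\in(0,1)$ is the mediant of two neighbors $x^-<x^+$, its \emph{parents}, each of which is a neighbor of~$x$. Their denominators are $L$ and $d-L$, where $0<L<d$ and $vL\equiv1\bmod d$. A fraction strictly between two neighbors $y<y'$ has a larger denominator than both, and its parents lie in $[y,y']$. So repeatedly applying $x\mapsto x^+$ to such a fraction leads to~$y'$.

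\begin{Definition}
Fix $j\ge1$. For $g\ge1$, define $\Psi_g\colon\Q/\Z\to\F_2$ on reduced fractions by
\[ \Psi_g(v/d)=P_{gd}(j,j+gL)\,,\qquad\text{where } vL\equiv1\bmod d\,. \]
We say that $j$ is \emph{flat} if $\Psi_1$ is constant on the fractions with denominator $>j$. Equivalently, $P_d(t,j)$ has the same value for all $d>j$ and all $t$ with $\gcd(d,j-t)=1$.
\end{Definition}

\begin{Lemma}\label{L:sum}
Let $n=n'q$ be deficient, with $q$ squarefree and coprime to~$n'$. Then for all $v$ coprime to~$n'$,
\[ \sum_{g\mid q}\ \sum_{d\in S(n')}\Psi_g(gv/d)=0\,. \]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{L:moebius} to $(t,t')=(j,j+L)$, where $vL\equiv1\bmod n'$ and $q\mid L$.
\end{proof}

\begin{Lemma}\label{L:step}
Let $j$ be low.
\begin{enumerate}[\upshape(1)]
\item If $g>j$, then $\Psi_g$ is constant.
\item If $x\in(0,1)$ and $\den x>j$, then $\Psi_1$ is constant on $(x^-,x]$.
\item Let $x\in(0,1)$ and $g\le j<g\den x$. Let $\xi'<x<\xi$ be the consecutive Farey fractions of order $\lfloor j/g\rfloor$ around~$x$, and set $e=g\den\xi$ and $e'=g\den\xi'$. Then
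\[ \Psi_g(x)=P_{d^*}(j-e,j) \]
for an integer $d^*>j$ with $d^*\equiv e'\bmod e$ that depends only on $x$, $g$ and~$j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x\in(0,1)$ have denominator~$d$, and let $L=\den x^-$. Since $x^-$ is a left neighbor of both $x$ and~$x^+$, we have
\[ \Psi_g(x)=P_{gd}(j,j+gL)\qquad\text{and}\qquad\Psi_g(x^+)=P_{gd-gL}(j,j+gL)\,. \]
As $j\ge2$ and $\tau(j,j+gL)=0$, reciprocity gives
\begin{equation}\label{E:parent}
\Psi_g(x)=\Psi_g(x^+)\qquad\text{whenever } g\den x^+>j\,.
\end{equation}
We now iterate $x\mapsto x^+$. In~(1) we can continue until we reach~$1$. In~(2) we start from any fraction in $(x^-,x)$ and reach~$x$. In~(3) we stop at the fraction $x^*$ whose right parent is~$\xi$, and set $d^*=g\den x^*$. Then $\Psi_g(x)=P_{d^*}(j,j+d^*-e)$. The congruence holds because $x^*$ and $\xi'$ are both left neighbors of~$\xi$.
\end{proof}

\begin{Proposition}\label{P:crit}
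If $j$ is low and not flat, then there is $N$ such that no $n>N$ is deficient. If moreover $j$ is deep, then $N$ can be chosen to depend only on~$j$.
\end{Proposition}

\begin{proof}
Write $\Psi=\Psi_1$. By Lemma~\ref{L:step}(2), $\Psi$ has a constant value $\varepsilon$ on $(0,1/(j+1)]$. Let $y_0>0$ be the infimum of the $x\in(0,1)$ with $\den x>j$ and $\Psi(x)\ne\varepsilon$. Choose such an $x$ with $x<2y_0$, and let $I=(x^-,x)$. Then $\Psi\ne\varepsilon$ on~$I$, and $y/m<y_0$ for $y\in I$ and $m\ge2$. So for integers $K>j$ and $m\ge1$, and $v\in KI$ coprime to~$Km$, we have
\begin{equation}\label{E:jump}
\Psi\Bigl(\frac v{Km}\Bigr)+\Psi\Bigl(\frac1{Km}\Bigr)=[m=1]\,.
\end{equation}

Let $n$ be deficient and let $k=n/\rad n$, where $\rad n$ is the product of the primes dividing~$n$. Write $n=n_0q_0$, where $q_0$ is the product of the primes $p>j$ with $v_p(n)=1$. Then $n_0\le j!\,k^2$ and $S(n_0)=\{km:m\mid\rad n_0\}$. For every $n'$ with $n_0\mid n'\mid n$, Lemmas \ref{L:sum} and~\ref{L:step}(1) show that
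\[ F(v)=\sum_{d\in S(n')}\Psi(v/d) \]
is independent of $v$ coprime to~$n'$.

Let $\omega$ be the number of primes dividing~$n_0$. Each of them divides $k$ or is at most~$j$, so $2^\omega=k^{o(1)}$ as $k\to\infty$. By inclusion-exclusion, $kI$ contains at least $k|I|2^{-\omega}-2^\omega$ integers $v$ coprime to~$n_0$. This is positive when $k\ge k_0$, for some $k_0>j$ depending only on $j$ and~$|I|$. In that case, \eqref{E:jump} with $n'=n_0$ and $K=k$ gives $F(v)\ne F(1)$. So $k<k_0$, and $n_0$ is bounded.

Now let $p$ be a prime dividing~$q_0$, and take $n'=n_0p$. Then $S(n')$ is the disjoint union of $S(n_0)$ and $\{kpm:m\mid\rad n_0\}$. If $p|I|>2n_0$, there is $v\in kpI$ with $v\equiv1\bmod n_0$ and $p\nmid v$. The terms with $d\in S(n_0)$ in $F(v)$ and $F(1)$ agree, and \eqref{E:jump} with $K=kp$ gives $F(v)\ne F(1)$. So the prime factors of the squarefree number $q_0$ are bounded, and hence so is~$n$.

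The bound depends only on $j$ and on the restriction of $\Psi$ to denominators $>j$. If $j$ is deep, then by Lemmas \ref{L:rec} and~\ref{L:local}(1b), the value $P_{d^*}(j-e,j)$ in Lemma~\ref{L:step}(3) depends only on $e$ and on $d^*$ modulo~$2e$. For given~$j$, this leaves finitely many possibilities for the restriction.
\end{proof}

\section{Low indices that are not flat}\label{S:nonflat}

We begin by evaluating some symbols.

\begin{Lemma}\label{L:values}
Assume that $\eta=0$.
\begin{enumerate}[\upshape(1)]
\item If $d>t\ge2$, then $P_d(t,t+1)=\sigma_d\,\tau(t,t+1)+\kappa$. In particular, $P_d(2,3)=\sigma_d+\kappa$.
\item If $d>\ell$ are both odd and $z_\ell>0$, then $P_d(\ell,\ell+2)=1+\sigma_d\,\tau(\ell,\ell+2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By reciprocity, applied first to $d$ and $t+1$ and then to $t+1$ and~$1$,
\begin{align*}
P_d(t,t+1)&=(\sigma_d+\sigma_{t+1})\,\tau(t,t+1)+P_{t+1}(0,t)\\
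&=(\sigma_d+\sigma_{t+1})\,\tau(t,t+1)+\sigma_{t+1}\sigma_t+\kappa\,.
\end{align*}
If $\sigma_{t+1}=1$, then $0<z_{t+1}<|z_t|$, and so $\tau(t,t+1)=\sigma_t$. Hence the terms involving $\sigma_{t+1}$ cancel.

(2) In the same way, passing from $d$ to $\ell+2$ and then to~$2$,
\[ P_d(\ell,\ell+2)=(\sigma_d+\sigma_{\ell+2})\,\tau(\ell,\ell+2)+(\sigma_{\ell+2}+1)+P_2(0,1)\,. \]
The last term vanishes, and $\sigma_{\ell+2}=1$ implies $\tau(\ell,\ell+2)=1$.
\end{proof}

\begin{Lemma}\label{L:flat}
Let $j\ge4$ be low and flat. Then $\eta=\kappa=0$. Moreover, $P_d(t,j)=0$ whenever $\gcd(d,j-t)=1$ and one of the following holds.
\begin{enumerate}[\upshape(1)]
\item $d>j$.
\item $2\le t<\min\{d,j\}$ and $\tau(t,j)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\tau(0,j)=0$, reciprocity and~\eqref{E:01} give $P_{3j-1}(0,j)=P_{j-1}(0,j)=P_{j-1}(0,1)=0$. By flatness, this proves case~(1). Case~(2) follows by reciprocity, on adding a large multiple of $j-t$ to~$d$.

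Reciprocity with $d'=2$ gives $P_{j+2}(0,j)=\eta$ if $j$ is odd, and $P_{j+1}(1,j)=\eta$ if $j$ is even. So $\eta=0$. Then $\kappa=P_{j+1}(j,j+1)=0$ by Lemma~\ref{L:values}(1).
\end{proof}

The next two proofs use the following instance of reciprocity, for the pair $(2,j-d)$. For $3\le d\le j-3$,
\begin{equation}\label{E:three}
P_d(2,j)+P_{j-2}(j-d,j)=P_d(2,j-d)+P_{j-2}(2,j-d)=(\sigma_d+\sigma_{j-2})\,\tau(2,j-d)\,.
\end{equation}

\begin{Proposition}\label{P:deep}
Let $\ell$ be odd with $z_\ell>0$. Let $j>\ell+2$ be deep, and assume that $(j-\ell)(j-\ell-2)$ has a prime divisor $d>\ell+2$. Then some deep index $j'\le j$ is not flat.
\end{Proposition}

\begin{proof}
Assume that all deep $j'\le j$ are flat. Write $\{\ell,\ell+2\}=\{t,t'\}$ with $j\equiv t\bmod d$. By Lemma~\ref{L:flat}, $P_d(\ell,\ell+2)=P_d(t',j)=0$. So Lemma~\ref{L:values}(2) gives $\sigma_d=1$ and $z_t+z_{t'}>0$. In particular, $t$ is not deep.

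Let $j'\le j$ be the first deep index in the progression $t+d,t+2d,\dots$. Then $j'-d$ is not deep, which means that $\tau(2,j'-d)=1$. Lemmas \ref{L:values}(1) and~\ref{L:flat} give
\[ \sigma_{j'-2}=P_{j'-2}(2,3)=P_{j'-2}(3,j')=0\,. \]
So the right-hand side of~\eqref{E:three}, with $j'$ in place of~$j$, is~$1$. On the other hand, $j'-2\equiv t-2\not\equiv0\bmod d$, so both terms on the left vanish by Lemma~\ref{L:flat}. This is a contradiction.
\end{proof}

We will use St\o rmer's theorem~\cite{Sto97} that the largest prime factors of $m(m+1)$ and of $m(m+2)$ tend to infinity with~$m$. It shows that the condition on a prime divisor in Proposition~\ref{P:deep} holds once $j$ is large in terms of~$\ell$.

\begin{Proposition}\label{P:nonflat}
For every rational $a\in(-2,\alpha)$, there is a low index that is not flat.
\end{Proposition}

\begin{proof}
Fix $\ell$ as in Lemma~\ref{L:signs}(3). If there are infinitely many deep indices, Proposition~\ref{P:deep} applies. Otherwise, by Lemma~\ref{L:low}, there are $t_0\ge4$ and an infinite set $J$ of indices $\ge t_0$ such that
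\[ \tau(2,t)=1\quad\text{and}\quad\tau(t,j)=0\qquad\text{for all $t\ge t_0$ and $j\in J$.} \]
Assume that all $j\in J$ are flat. Fix $j_0\in J$ and set $M=j_0-2$. For $d,d'>j_0$ coprime to $M$ with $d\equiv d'\bmod M$, reciprocity and Lemma~\ref{L:flat} give
\begin{equation}\label{E:periodic}
\sigma_d+\sigma_{d'}=P_d(2,j_0)+P_{d'}(2,j_0)=0\,.
\end{equation}

Let $j\in J$, let $d>j_0$ be a prime, and let $2\le t<\min\{d,j\}$ with $d\nmid j-t$. Choose $d'>j$ with $d'\equiv d\bmod M(j-t)$. Then $\sigma_d=\sigma_{d'}$, so regardless of $\tau(t,j)$,
\begin{equation}\label{E:prime}
P_d(t,j)=P_{d'}(t,j)=0\,.
\end{equation}
For large $j\in J$, St\o rmer's theorem provides primes $d_0,d_1>\max\{j_0,\ell+2\}$ dividing $(j-2)(j-3)$ and $(j-\ell)(j-\ell-2)$, respectively. By~\eqref{E:prime}, $P_{d_0}(2,3)=P_{d_1}(\ell,\ell+2)=0$. So $\sigma_{d_0}=0$ and $\sigma_{d_1}=1$ by Lemma~\ref{L:values}.

Keep $d_0$ and $d_1$ fixed, and take another sufficiently large $j\in J$. By the prime number theorem for arithmetic progressions, for each $i\in\{0,1\}$ there is a prime $d\equiv d_i\bmod M$ in $(j/2,2j/3)$. It does not divide $j-2$, and $j-d\ge t_0$. The first term on the left of~\eqref{E:three} vanishes by~\eqref{E:prime}, and the second by Lemma~\ref{L:flat}(2). Hence $\sigma_{j-2}=\sigma_d=\sigma_{d_i}$, using~\eqref{E:periodic}. This cannot hold for both values of~$i$.
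\end{proof}

\section{The main result}\label{S:main}

\begin{Theorem}\label{T:main}
Let $a=r/s\in(-2,\alpha)$ be rational. Then there is $N=N(a)$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item For every $n>N$, there is a prime $p\nmid2rs$ that divides $z_n$ to an odd power and divides none of $z_1,\dots,z_{n-1}$.
\item If $f^{\circ N}$ is irreducible, then the image of $\rho_a$ has finite index in $\Aut(T)$, equal to the index of the image of $\rho_a^N$ in $\Aut(T_N)$. This applies whenever $|r|$ is not a square.
\item $\rho_a$ is surjective if and only if $\rho_a^N$ is.
\end{enumerate}
There is an open set $U\subset(-2,\alpha)$ of full Lebesgue measure such that, for every compact $C\subset U$, one value of $N$ works for all rational $a\in C$.
\end{Theorem}

\begin{proof}
Part~(1) follows from Propositions \ref{P:crit} and~\ref{P:nonflat}. Parts (2) and~(3) then follow from Lemma~\ref{L:galois}. If $|r|$ is not a square, let $p$ be a prime with $v_p(r)$ odd. By induction, all roots of $f^{\circ n}$ have $p$-adic valuation $v_p(r)/2^n$, so $f^{\circ n}$ is irreducible.

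Let $U$ be the set of real $a\in(-2,\alpha)$ for which there are $\ell$ and $j$ satisfying the assumptions of Proposition~\ref{P:deep}. For fixed $\ell$ and~$j$, the conditions $z_\ell>0$ and $z_j+z_2<0$ define an open set. By Propositions \ref{P:deep} and~\ref{P:crit}, one $N$ works for all rational $a$ in this set. So $U$ is open, and the statement on compact subsets follows.

By Lemma~\ref{L:signs}(3) and St\o rmer's theorem, $U$ contains every $a$ that has infinitely many deep indices. It is known that for almost every $a\in[-2,1/4]$, either $f$ has an attracting cycle or $\liminf|z_t|=0$; see~\cite{San98}, or \cite[Theorem~B]{AM05} for a stronger statement. In the second case, $\liminf z_t=z_1<-z_2$, so $a\in U$.

In the first case, Singer's theorem~\cite{Sin78} says that $0$ lies in the real immediate basin of some point $y$ of the cycle. Then $z_t$ lies in the immediate basin of $f^{\circ t}(y)$ for every~$t$, and these basins are intervals. If $f(y)\ge-z_2$, then $-z_2\in[z_1,f(y)]$ lies in the basin of~$f(y)$. So $z_3=f(-z_2)$ lies in the basins of both $f^{\circ2}(y)$ and $f^{\circ3}(y)$, and the cycle is a fixed point. But both fixed points are repelling when $a<-3/4$. Hence $f(y)<-z_2$. Since a subsequence of $(z_t)$ tends to~$f(y)$, we again have $a\in U$.
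\end{proof}

\begin{Corollary}\label{C:density}
\begin{enumerate}[\upshape(1)]
\item Let $C\subset U$ be compact. For all but finitely many rational $a\in C$, $\rho_a$ is surjective if and only if $\rho_a^3$ is.
\item Among the rational $a\in(-2,\alpha)$ of height $\max\{|r|,s\}\le X$, the proportion for which $\rho_a$ is surjective tends to~$1$ as $X\to\infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
As a polynomial in~$a$, $z_n$ is monic of degree~$2^{n-1}$. It is separable, since its derivative is $\equiv1\bmod2$. A root that it shares with some $z_t$, $1\le t<n$, is a root of $z_d$ for some $d\le n/2$. So for $A\subset\Z_{\ge1}$ with $\max A=n$, the polynomial $\prod_{t\in A}z_t$ has at least $2^{n-1}-2^{\lfloor n/2\rfloor}+1$ simple roots. This number is always positive, and it is at least $5$ when $n\ge4$.

(1) Choose $N$ for~$C$. By Proposition~\ref{P:stoll}, each exception gives a rational point on one of the finitely many curves $y^2=\pm\prod_{t\in A}z_t$ with $4\le\max A\le N$. These have genus at least~$2$, so Faltings's theorem applies.

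(2) The $a$ for which $\rho_a^3$ is not surjective form a thin set, which has density zero \cite[Section~9.7]{Ser97}. Ordered by height, the rational numbers in $(-2,\alpha)$ are equidistributed with respect to a multiple of $da/a^2$. Now apply~(1) to finite unions of closed intervals $C\subset U$ whose measure approaches that of $(-2,\alpha)$.
\end{proof}

\section{Two explicit intervals}\label{S:explicit}

When a small index is deep, we can compute the step function and treat all $n\ge5$.

\begin{Theorem}\label{T:explicit}
Let $a$ be a rational number in $[-1.95,-1.93]$ or in $[-1.80,-1.72]$. Then no $n\ge5$ is deficient. In particular, Theorem~\ref{T:main} holds with $N=4$: all iterates of $x^2+a$ have maximal Galois group if and only if the fourth iterate does.
\end{Theorem}

\begin{Lemma}\label{L:numerics}
\begin{enumerate}[\upshape(1)]
\item On the first interval, $5$ is deep and $z_3>0$.
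\item On the second interval, $4$ and $7$ are deep, and $z_5,z_8>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An index $j$ is deep if and only if $z_{j-1}^2<-a(a+2)$. The right-hand side is at least $0.0975$ on the first interval and at least $0.36$ on the second. From $z_{t+1}'=2z_tz_t'+1$ we see that $z_2$ and $z_3$ are decreasing functions of $a$ on both intervals, and that so is $z_4$ on the first.

(1) The values at the endpoints give $z_3>1.29$ and $|z_4|<0.27$.

(2) Here $z_2\le1.44$ and $-0.187<z_3<0.274$. So $4$ is deep, $z_4<-1.64$ and $z_5>0$. We have $z_6=z_3+z_3^2(z_1+z_4)(z_2+z_5)$, and $(z_1+z_4)(z_2+z_5)\in[-10.4,0]$. This gives $|z_6|<0.56$. So $7$ is deep, $z_7<-1.4$ and $z_8>0$.
\end{proof}

\begin{Lemma}\label{L:chi}
Assume that $\eta=0$. Take $j=5$ on the first interval and $j=7$ on the second, and set $\chi_g(x)=\Psi_g(x)+\Psi_g(-x)$.
\begin{enumerate}[\upshape(1)]
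\item For $g\ge2$, $\chi_g(x)$ depends only on $g$ and $\den x$.
\item On fractions in $(0,1)$ with denominator $>j$, $\chi_1$ is the indicator function of
\[ (\tfrac13,\tfrac23)\quad\text{if $j=5$},\qquad\text{and of}\quad(\tfrac15,\tfrac14)\cup(\tfrac25,\tfrac35)\cup(\tfrac34,\tfrac45)\quad\text{if $j=7$}. \]
\item $\chi_1$ is not constant on the fractions with denominator~$j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g\le j<g\den x$, and let $e,e'$ be as in Lemma~\ref{L:step}(3), so that $e+e'>j$. By reciprocity, we may replace $d^*$ there by $e+e'$. Passing from $x$ to $1-x$ interchanges $e$ and~$e'$. So
\[ \chi_g(x)=P_{e+e'}(j-e,j)+P_{e+e'}(j-e',j) \]
depends only on $\{e,e'\}$. For $\{e,e'\}=\{1,j\}$, it is $\kappa+\kappa=0$ by Lemma~\ref{L:values}(1). For distinct $e,e'\ge2$, reciprocity gives
\begin{equation}\label{E:chi}
\chi_g(x)=P_{e'}(j-e,j-e')+P_e(j-e,j-e')=(\sigma_e+\sigma_{e'})\,\tau(j-e,j-e')\,.
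\end{equation}

(1) For $g>j$, use Lemma~\ref{L:step}(1). If $g\den x\le j$, then $\den x\le3$, and we use that $\chi_g$ is even. Otherwise there is only one possible pair $\{e,e'\}$, unless $(j,g)=(7,2)$. In that case the pairs are $\{2,6\}$ and $\{4,6\}$, and \eqref{E:chi} vanishes for both, since $\tau(1,t)=0$.

(2) The denominators of the Farey fractions in $[0,\frac12]$ are, in order, $1,5,4,3,5,2$ for $j=5$ and $1,7,6,5,4,7,3,5,7,2$ for $j=7$. By \eqref{E:chi} and Lemmas \ref{L:signs} and~\ref{L:numerics}, the values of $\chi_1$ on the intervals between them are $0,0,0,1,1$ and $0,0,0,1,0,0,0,1,1$, respectively.

(3) We have $P_j(0,1)+P_j(0,j-1)=\kappa$ by \eqref{E:01} and Lemma~\ref{L:values}(1). On the other hand, reciprocity gives $P_j(0,2)=P_3(0,2)+\sigma_3=\kappa$ and $P_j(0,j-2)=P_2(0,1)+\sigma_{j-2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:explicit}]
Assume that $n\ge5$ is deficient. Let $k=n/\rad n$, and let $n_1$ be obtained from $n$ by removing all primes that divide $n$ exactly once. Then $n_1$ and $k$ have the same prime divisors, and $S(n_1)=\{km:m\mid\rad k\}$. Below, $n'$ is always a divisor of $n$ as in Lemma~\ref{L:sum}.

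\emph{The case $\eta=0$.} Take $j$ as in Lemma~\ref{L:chi}. By Lemmas \ref{L:sum} and~\ref{L:chi}(1), the sum $F(v)=\sum_{d\in S(n')}\chi_1(v/d)$ is independent of $v$ coprime to~$n'$. In each row of the following table, exactly one term of $F(v)$ differs from the corresponding term of~$F(1)$, namely the one with the given~$d$. To check this, use that $\chi_1$ is even for those $d$ with $v\equiv\pm1\bmod d$, and Lemma~\ref{L:chi}(2) for the others. The letter $p$ denotes an odd prime divisor of~$n$.
\[
\begin{array}{l|c|c|c}
\text{case}&n'&v&d\\\hline
k\ge6\text{ even}&n_1&k-1&2k\\
k\ge9\text{ odd}&n_1&(k-1)/2&k\\
k\in\{3,5,7\}&k^2&k(k-1)/2+1&k^2\\
k=4,\ j=5&8&3&8\\
k=4,\ j=7,\ n\ne8&8p&4p+1&8p\\
k=2&4p&2p+1&4p\\
k=1,\ \text{some }p>j&p&(p-1)/2&p
\end{array}
\]
If $k=1$ and $j\mid n$, we take $n'=j$ and contradict Lemma~\ref{L:chi}(3). If $k=1$, $j=7$ and $15\mid n$, we take $n'=15$ and find $F(2)\ne F(7)$.

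This leaves $n=6$ for $j=5$ and $n\in\{5,6,8,10\}$ for $j=7$. Write $B(t,t')=\sum_{d\in S(n)}P_d(t,t')$, which must vanish by Lemma~\ref{L:moebius}. From \eqref{E:01} and Lemmas \ref{L:values}(1) and~\ref{L:numerics}, we obtain the following contradictions.
\begin{itemize}
\item For $j=5$ and $n=6$, we have $B(5,6)=\sigma_3=1$.
\item For $j=7$ and $n=5$, we have $B(2,3)+B(3,4)=\sigma_5=1$.
\item For $j=7$ and $n=8$, we have $B(2,3)=\sigma_8+\sigma_4=1$.
\item For $j=7$ and $n=10$, we have $B(7,8)=\sigma_5=1$.
\item For $j=7$ and $n=6$, we have $B(2,3)=\sigma_6+\sigma_3$ and $B(3,4)=\kappa$. Reciprocity gives $P_6(0,2)+P_2(0,2)=\sigma_6+1$, so $B(0,2)=\sigma_6+1+\sigma_3+\kappa$. These three values add up to~$1$.
\end{itemize}

\emph{The case $\eta=1$.} Here we take $j=1$. Since $\tau(1,t)=0$ for all~$t$, the proof of~\eqref{E:parent} together with Lemma~\ref{L:local}(3) shows that $\Psi_g(x)+\delta_g(g\den x)$ is unchanged under $x\mapsto x^+$ as long as $g\den x^+\ge2$. So for $g\ge2$, $\Psi_g(x)$ depends only on $g$ and $\den x$. For $g=1$ and $x\in(0,1)$, the iteration stops at $1-1/d^*$ with $d^*=\lceil1/(1-x)\rceil$, where $\Psi_1$ has the value $P_{d^*}(1,0)=0$. Hence $\Psi_1(x)$ differs from
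\[ \theta(x)=\delta_1\bigl(\lceil1/(1-x)\rceil\bigr)+\delta_1(2) \]
by a function of $\den x$. We view $\theta$ as a function on $\Q/\Z$ with $\theta(0)=0$. It is $0$ on $[0,\frac12]$ and $1$ on $(\frac12,\frac23]$. By Lemma~\ref{L:sum}, the sum $\sum_{d\in S(n')}\theta(v/d)$ is independent of $v$ coprime to~$n'$, and it vanishes for $v=1$. But it equals $1$ for the following choices, which cover all $n\ge5$.
\[
\begin{array}{l|c|c}
\text{case}&n'&v\\\hline
k\ge3\text{ odd}&n_1&(k+1)/2\\
k\ge4\text{ even}&n_1&k+1\\
k=2,\ \theta(3/4)=1&4&3\\
k=2,\ \theta(3/4)=0&4p&2p+1\\
k=1&p&(p+1)/2
\end{array}
\]
So no $n\ge5$ is deficient, and Lemma~\ref{L:galois} gives the remaining statements.
\end{proof}

\end{document}
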